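\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\gk}{\mathfrak k}
\newcommand{\gp}{\mathfrak p}
\newcommand{\ga}{\mathfrak a}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Correlation Functions of Harish-Chandra Integrals\\[6pt]
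beyond the Adjoint Representation}

\bigskip
{\bf Abstract}
\end{center}

We study the correlation functions $\int_K F(X,kY)\,e^{-(X,kY)}dk$ of a compact connected Lie group acting orthogonally on a vector space. For the adjoint representation they are known to be Weyl group sums of Gaussian integrals over a nilpotent subalgebra. We prove a formula of this kind for every representation. It contains an explicit determinant and a residual integral over the centralizer of a torus. The residual integral is absent when the generic stabilizer has maximal rank, for instance for quaternion self-dual matrices. In all other cases we show that no Gaussian formula with polynomial integrand can exist. For every symmetric space a Weyl sum of Gaussian integrals nevertheless survives, with a non-polynomial integrand. We find this integrand in closed algebraic form for O$(n)$ acting on real symmetric matrices.

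\section{Introduction}

Let a compact connected Lie group $K$ act orthogonally on a Euclidean space $V$. When two $V$-valued variables are coupled through their scalar product, as in the two-matrix model, separating the radial variables leaves angular integrals
\begin{equation}\label{IF}
I_F(X,Y)=\int_K dk\; F(X,kY)\,e^{-(X,kY)} .
\end{equation}
Here $dk$ is the normalized Haar measure and $F$ is a polynomial on $V\times V$ invariant under the diagonal action of $K$. The function $I_F$ is entire and depends only on the $K$-orbits of $X$ and $Y$. We extend scalar products bilinearly to complexifications and write $|Z|^2=(Z,\bar Z)$.

The well understood case is the adjoint representation $V=\gk$. There $I_1$ is the integral of Harish-Chandra and Itzykson--Zuber \cite{HC,IZ}. After work of Morozov \cite{Mor} and Shatashvili \cite{Sha}, Eynard and Prats Ferrer \cite{EP} expressed all the U$(n)$ correlators as Gaussian integrals over triangular matrices. Prats Ferrer, Eynard, Di Francesco and Zuber \cite{PEDZ} did the same for the orthogonal and symplectic groups. They conjectured that for any compact group, with $X,Y$ in a Cartan subalgebra,
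\begin{equation}\label{adjoint}
I_F(X,Y)=c\sum_{w}\frac{e^{-(X,wY)}}{\prod_{\alpha>0}\alpha(X)\,\alpha(wY)}
\int_{\mathfrak n_+}dT\,e^{-|T|^2}F(X+T,wY+\bar T),
\end{equation}
where $w$ runs over the Weyl group. This was proved by Bertola and Prats Ferrer \cite{BP}. Drachov and Morozov \cite{DM} have recently rewritten the U$(n)$ correlators in terms of the Dunkl kernel.

The paper \cite{PEDZ} ends by asking for the computation of such integrals on other orbits, and in particular on real symmetric matrices. For symmetric and self-dual matrices there are recursions on the size, asymptotic expansions and contour integrals, some of which extend to moments \cite{GK,BH,BE}. For symmetric spaces with even root multiplicities, $I_1$ is known to be elementary \cite{CV,BO}. Xiao, Chen and Ryu \cite{XCR} have identified the eigenvalue densities of complex symmetric and complex self-dual Gaussian matrices with Calogero wave functions. To our knowledge, however, \eqref{adjoint} has had no counterpart outside the adjoint representation. The purpose of this article is to supply one for every representation, and to determine exactly when it is elementary.

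Let $M$ be the stabilizer of a generic vector of $V$, and let $S$ be a maximal torus of $M$. Let $L$ and $\cN$ be the centralizer and the normalizer of $S$ in $K$, and put $\cW=\cN/L$, a finite group. The space $V_0$ of $S$-fixed vectors meets every orbit. Choose $H\in{\rm Lie}\,S$ on which no nonzero weight of $V_\C$ or $\gk_\C$ vanishes. The signs of the eigenvalues of $h=-iH$ give decompositions
\[
V_\C=V_-\oplus V_{0,\C}\oplus V_+,\qquad \gk_\C=\gk_-\oplus\mathfrak l_\C\oplus\gk_+,\qquad N:=\dim_\C V_+ .
\]
Fix an invariant scalar product on $\gk$. Take an orthonormal basis $v_r$ of $V_+$, and a basis $\xi_a$ of $\gk_-$ with $(|h|\xi_a,\bar\xi_b)=\delta_{ab}$. Define
\begin{equation}\label{defD}
D(A,B)=\det_{1\le r,s\le N}\Big(\sum_a (v_r,\xi_aA)\,(\bar v_s,\bar\xi_aB)\Big),\qquad \cJ(X)=D(X,X).
\end{equation}
Finally let $\langle\cJ\rangle$ be the mean of $\cJ$ for the standard Gaussian probability measure on $V_0$.

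\begin{theorem}\label{main}
For every orthogonal representation, every invariant polynomial $F$, and all $X,Y\in V_{0,\C}$ with $\cJ(X)\cJ(Y)\neq0$,
\begin{multline}\label{mainformula}
I_F(X,Y)=\frac{(-1)^N\langle\cJ\rangle}{|\cW|\,\cJ(X)\cJ(Y)}\sum_{w\in\cW}\int_L dl\;e^{-(X,lwY)}\\
\times\int_{V_+}\frac{dT}{\pi^N}\,e^{-|T|^2}\,(DF)(X+T,\,lwY+\bar T).
\end{multline}
The polynomial $\cJ$ does not vanish identically on $V_0$.
\end{theorem}

In the adjoint case $D$ does not depend on $T$ and $L$ acts trivially, so that \eqref{mainformula} is \eqref{adjoint}. If $M$ is finite, \eqref{mainformula} is a tautology. One would like the integral over $L$ to disappear in all cases, and the next result decides when it can.

\begin{theorem}\label{sharp}
If $M$ and $K$ have the same rank, the integral over $L$ in \eqref{mainformula} is trivial and $\cW$ is the Weyl group of $K$. Conversely, suppose that the stabilizer of $Y\in V$ has smaller rank than $K$. Then for almost every $X\in V$, the function $s\mapsto I_1(X,sY)$ is not a finite sum $\sum_aR_a(s)e^{c_as}$ with rational functions $R_a$.
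\end{theorem}

Thus a Gaussian formula with polynomial integrand exists if and only if ${\rm rank}\,M={\rm rank}\,K$. Real symmetric matrices fail this condition. For them, and for all symmetric spaces, the shape of \eqref{adjoint} can be kept if polynomiality is given up.

\begin{theorem}\label{symm}
Let $V=\gp$ be the isotropy representation of a symmetric space, with Cartan subspace $\ga$ and Weyl group $W$. Let $X,Y\in\ga$ be regular and $d=\dim KY$. There are smooth maps $\gamma_w:\R^d\to K_\C Y$ and $\eta_w:\R^d\to\C$, of polynomial growth, such that for every $F$
\begin{equation}\label{symmformula}
\int_K dk\,F(X,kY)\,e^{i(X,kY)}=\sum_{w\in W}e^{i(X,wY)}\int_{\R^d}dt\;e^{-|t|^2}\,\eta_w(t)\,F(X,\gamma_w(t)).
\end{equation}
For real symmetric matrices, $t$ is a real strictly triangular matrix and $\gamma_w,\eta_w$ are the explicit algebraic functions of Theorem \ref{On}.
\end{theorem}

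The comparison of two Gaussian models that underlies Theorem \ref{main} is the method of \cite{EP,PEDZ,BP}. The new difficulty is that a vector in general has a continuum of Schur decompositions. We overcome it by observing that these form a compact K\"ahler manifold of constant volume. The existence statement in Theorem \ref{symm} is an instance of Picard--Lefschetz theory \cite{Ph,Gr}. The main point there is the explicit solution for O$(n)$.

Section \ref{sec:known} collects the standard facts that we need, and section \ref{sec:wick} compares the two Gaussian models. Theorem \ref{main} is proved and illustrated in section \ref{sec:main}, and Theorem \ref{sharp} is proved in section \ref{sec:sharp}. Section \ref{sec:symm} treats symmetric spaces and section \ref{sec:On} real symmetric matrices. Section \ref{sec:concl} says what remains open. Three appendices contain the loop equations, the construction of the contours and a Jacobian.

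\section{Overview of known results}\label{sec:known}

\subsection{Principal orbits}

By the principal orbit theorem \cite{Bre}, the stabilizers of the points of an open subset of $V$ of full measure are all conjugate to one group $M$. These points are called \emph{principal}. Every stabilizer contains a conjugate of $M$. The stabilizer of a principal point acts trivially on the normal space to the orbit.

If $X\in V_0$ is principal, $S$ is a maximal torus of its stabilizer $K_X$. Let $K_X^0$ be the identity component. Conjugacy of maximal tori gives
\begin{equation}\label{conj}
k^{-1}X\in V_0\iff k\in K_X^0\,\cN .
\end{equation}
In particular, two principal points of $V_0$ on the same $K$-orbit are on the same $\cN$-orbit.

We shall also use the theorem of Hopf and Samelson \cite{HS}: a homogeneous space $K/K'$ has nonzero Euler characteristic if and only if $K'$ and $K$ have the same rank.

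\subsection{The coarea formula}

Let $\cF$ be a compact Riemannian manifold. Let $\sigma_Z$ be a section of a Euclidean vector bundle on $\cF$ depending linearly on a vector $Z$ of a Euclidean space $E$, and suppose that $Z\mapsto\sigma_Z(x)$ is onto for every $x$. The coarea formula, applied to the two projections of the manifold $\{(Z,x):\sigma_Z(x)=0\}$, gives the Kac--Rice identity (see \cite[ch.~13]{BCSS})
\begin{equation}\label{KR}
\int_E dZ\int_{\{x:\,\sigma_Z(x)=0\}}\phi\;d\vol=\int_\cF dx\int_{\{Z:\,\sigma_Z(x)=0\}}\phi\;\frac{\Jac(\partial_x\sigma)}{\Jac(\partial_Z\sigma)}\,dZ .
\end{equation}
Here $\Jac\ell=\det(\ell\ell^T)^{1/2}$ for a real linear map $\ell$.

\subsection{Symmetric spaces}\label{sec:facts}

Let $\mathfrak g=\gk\oplus\gp$ be the Cartan decomposition of a real reductive Lie algebra, with an invariant form positive on $\gp$ and negative on $\gk$. Let $\ga\subset\gp$ be maximal abelian, with restricted roots $\alpha$ of multiplicities $m_\alpha$ and Weyl group $W$. We recall the following from \cite{Hel,KR}.

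Restriction is a graded isomorphism $\C[\gp]^K\to\C[\ga]^W$. The latter is a polynomial ring, over which $\C[\ga]$ is graded free of rank $|W|$. The differentials of its generators are independent at regular points. If $X\in\ga$ is regular, its centralizer in $\gp_\C$ is $\ga_\C$, and $[X,\gk]$ is the orthogonal complement of $\ga$ in $\gp$. For $Y\in\ga$, the orbit $K_\C Y$ is closed and meets $\ga_\C$ in $WY$.

\section{Analytic continuation for two-vector integrals}\label{sec:wick}

The following lemma is a case of \cite[Lemma A.1]{EP}, see also \cite{BP}. We choose the weight so that both sides converge:
\[
G(A,B)=e^{-(A,B)-\frac12(A,A)+\frac12(B,B)},\qquad g(X,Y)=e^{-\frac12|X|^2-\frac12|Y|^2}.
\]
For real $X,Y$ we have $G(X,iY)=e^{-i(X,Y)}g(X,Y)$, while $|G(Z,\bar Z)|=e^{-|Z|^2}$.

\begin{lemma}\label{wick}
For a Euclidean space $E$ and a polynomial $P$ on $E_\C\times E_\C$,
\[
\int_{E\times E}(PG)(X,iY)\,dX\,dY=2^{\dim E}\int_{E_\C}(PG)(Z,\bar Z)\,dZ .
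\]
\end{lemma}

\begin{proof}
Both sides factorize over an orthonormal basis, so we may take $\dim E=1$. Both vanish when $PG$ is replaced by $\partial_A(PG)$ or $\partial_B(PG)$. Since $\partial_AG=-(A+B)G$ and $\partial_BG=(B-A)G$, these loop equations determine all moments from the value at $P=1$. That value is $\sqrt2\,\pi$ on both sides.
\end{proof}

To pass from moments to functions we use the following remark. A complex measure with Gaussian tails is determined by its moments, because its Fourier transform is entire. Consequently:
\begin{quote}
$(*)$\quad If such a measure annihilates all polynomials invariant under a compact group of isometries, then its average over that group is zero.
\end{quote}

\section{Correlation functions for an arbitrary representation}\label{sec:main}

\subsection{Schur decomposition of complex vectors}

Let $\pi_0,\pi_\pm$ be the projections onto $V_{0,\C},V_\pm$, and put $V_{\ge0}=V_{0,\C}\oplus V_+$. The parabolic subgroup $Q\subset K_\C$ with Lie algebra $\mathfrak l_\C\oplus\gk_+$ preserves $V_{\ge0}$ and $V_+$. The flag manifold $\cF=K/L=K_\C/Q$ has holomorphic tangent space $\gk_-$ at the base point. We give it the invariant Hermitian metric for which the $\xi_a$ are orthonormal. This metric is K\"ahler, because its two-form is a multiple of the Kirillov--Kostant form $(H,[\xi,\xi'])$. This is the reason for the factor $|h|$ in the normalization of the $\xi_a$.

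The Schur decompositions $Z=k(Z_0+T)$ of a vector $Z\in V_\C$ are labelled by
\[
\cF_Z=\{kL\in\cF:\ k^{-1}Z\in V_{\ge0}\}.
\]
This is the zero set of the holomorphic section $\sigma_Z(kL)=[k,\pi_-(k^{-1}Z)]$ of the bundle $K_\C\times_Q(V_\C/V_{\ge0})$. The sets $\cF_Z$ are the fibres of the proper algebraic map
\[
K_\C\times_QV_{\ge0}\longrightarrow V_\C .
\]
Let $\Omega$ be the set of regular values of this map. It is $K$-invariant and its complement is a proper algebraic subset. Hence $\Omega$ is connected, and $\Omega$ and $\Omega\cap V$ have full measure in $V_\C$ and $V$.

For $Z\in\Omega$, the set $\cF_Z$ is a compact complex submanifold of $\cF$. Let $\mu_Z$ be the image of its Riemannian volume under
\[
kL\longmapsto[\pi_0(k^{-1}Z)]\in\mathcal Y:={\rm Spec}\,\C[V_0]^L .
\]
The group $\cW$ acts on $\mathcal Y$, and $\mu_{kZ}=\mu_Z$ for $k\in K$.

\begin{lemma}\label{fibre}
For $Z\in\Omega$, the measure $\mu_Z$ has finite support and is $\cW$-invariant. Its total mass $\nu$ is positive and independent of $Z$.
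\end{lemma}

\begin{proof}
For $p\in\C[V_0]^L$, the polynomial $p\circ\pi_0$ on $V_{\ge0}$ is $Q$-invariant. It therefore defines a holomorphic function on $K_\C\times_QV_{\ge0}$, which is constant on each connected component of $\cF_Z$. So $\mu_Z$ has finite support, and it is determined by the numbers $\mu_Z(p)$.

Over a ball in $\Omega$ the $\cF_Z$ form a trivial smooth family. The volume of a component is the integral of a fixed power of the K\"ahler form, up to a factorial. By Stokes' theorem it does not vary with $Z$. Thus $\mu_Z(p)$ is holomorphic on $\Omega$, and $\mu_Z(1)$ is constant.

Now let $X\in V_0\cap\Omega$ be principal. We may take $M=K_X$. A real vector lies in $V_{\ge0}$ only if it lies in $V_0$. By \eqref{conj}, $\cF_X$ is therefore the union of the orbits $M^0uL\simeq M^0/S$, with $u\in\cW$. In particular $\nu>0$. Each of these orbits contains exactly $|W_M|$ of the points $uL$, where $W_M$ is the Weyl group of $M^0$. The orbit through $uL$ is mapped to $[u^{-1}X]$, and its volume is
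\begin{equation}\label{volume}
\text{const}\cdot\big|\det\big({\rm ad}(uHu^{-1})\big|_{\mathfrak m/\mathfrak s}\big)\big|^{1/2},
\end{equation}
with a constant independent of $u$.

As $S$-modules $\gk/\mathfrak m\simeq T_X(KX)$, and $S$ acts trivially on the normal space to the orbit. So the multiplicity of a nonzero weight in $\mathfrak m_\C$ is its multiplicity in $\gk_\C$ minus its multiplicity in $V_\C$. The last two are $\cW$-invariant. Hence \eqref{volume} does not depend on $u$, and
\[
\mu_X=\frac\nu{|\cW|}\sum_{u\in\cW}\delta_{[u^{-1}X]} .
\]
The holomorphic function $\mu_Z(p\circ u)-\mu_Z(p)$ thus vanishes at all principal points of $\Omega\cap V$. These form a nonempty open subset of $V$, so it vanishes on $\Omega$.
\end{proof}

\subsection{Radial and triangular integrals}

\begin{proposition}\label{measures}
Let $\phi$ be a $K$-invariant function and $\psi$ a function on $\mathcal Y$. Whenever the integrals converge absolutely,
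\begin{align}
\int_{V_\C}\phi(Z)\,\mu_Z(\psi)\,dZ&=\vol(\cF)\int_{V_{\ge0}}\phi(Z)\,\psi([\pi_0Z])\,D(Z,\bar Z)\,dZ,\label{cplx}\\
\int_V\phi(X)\,\mu_X(\psi)\,dX&=2^N\vol(\cF)\int_{V_0}\phi(X)\,\psi([X])\,\cJ(X)\,dX .\label{real}
\end{align}
\end{proposition}

\begin{proof}
Apply \eqref{KR} with $E=V_\C$ and with $E=V$. By invariance, the inner integral on the right may be computed at the base point of $\cF$. There $\sigma_Z$ vanishes for $Z\in V_{\ge0}$, resp. $Z\in V_0$, and $\partial_x\sigma$ is the complex linear map
\begin{equation}\label{ell}
\gk_-\to V_-,\qquad \xi\mapsto-\pi_-(\xi Z).
\end{equation}
Its matrix in the orthonormal bases $\xi_a$ and $\bar v_r$ is $-(v_r,\xi_aZ)$, so its real Jacobian is $D(Z,\bar Z)$.

The map $\partial_Z\sigma$ is $\pi_-$. On $V_\C$ its Jacobian is $1$. On the $2N$-dimensional real space $V_0^\perp$ it multiplies lengths by $2^{-1/2}$, so on $V$ its Jacobian is $2^{-N}$.
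\end{proof}

We draw three consequences from \eqref{real}. First, taking $\psi=1$ and $\phi$ Gaussian, we find $\langle\cJ\rangle>0$ and
\begin{equation}\label{kappa}
\kappa:=\frac{2^N\vol(\cF)}\nu=\frac{(2\pi)^N}{\langle\cJ\rangle},\qquad \int_V\phi=\kappa\int_{V_0}\phi\,\cJ .
\end{equation}
Second, taking for $\phi$ the indicator of the non-principal points, we see that almost every point of $V_0$ is principal. Third, $D$ and $\cJ$ are $L$-invariant by construction. With $\phi$ Gaussian, Lemma \ref{fibre} shows that $\cJ-\cJ\circ u$ is orthogonal to every $L$-invariant polynomial, and hence to itself. So $\cJ$ is $\cN$-invariant.

\subsection{Relating angular and triangular integrals}

We now prove Theorem \ref{main}. For $X,Y\in V_{0,\C}$ put
\begin{align*}
\widehat F(X,Y)&=\int_{V_+}\frac{dT}{\pi^N}\,e^{-|T|^2}(DF)(X+T,Y+\bar T),\\
\Phi(X,Y)&=\int_Ldl\,\widehat F(X,lY)\,e^{-(X,lY)} .
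\end{align*}
The polynomial $\widehat F$ is $L$-invariant. So $\Phi$ is $L\times L$-invariant, and $\Phi(X,iY)$ has polynomial growth for real $X,Y$.

Let $p,q\in\C[V_0]^L$. In \eqref{cplx} take $\phi(Z)=(FG)(Z,\bar Z)$ and $\psi([Z])=p(Z)q(\bar Z)$. For $Z\in V_{0,\C}$ and $T\in V_+$ we have
\[
G(Z+T,\bar Z+\bar T)=G(Z,\bar Z)\,e^{-|T|^2}.
\]
Integrate over $T$, apply Lemma \ref{wick} to $E=V_0$, and average $Y$ over $L$. The result is
\begin{multline}\label{key}
\int_{V_\C}(FG)(Z,\bar Z)\,\mu_Z(\psi)\,dZ\\
=\frac{\pi^N\vol(\cF)}{2^{\dim V_0}}\int_{V_0\times V_0}p(X)\,q(iY)\,\Phi(X,iY)\,g(X,Y)\,dX\,dY .
\end{multline}
We use this identity twice.

\medskip\noindent\emph{Step 1.} By Lemma \ref{fibre}, the left side of \eqref{key} is unchanged when $(p,q)$ is replaced by $(p\circ u,q\circ u)$ with $u\in\cN$. The products $p(X)q(iY)$ span the $L\times L$-invariant polynomials. Hence $(*)$ gives
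\[
\Phi(uX,uY)=\Phi(X,Y).
\]
It follows that $\sum_{w\in\cW}\Phi(X,wY)$ is $\cN\times\cN$-invariant.

\medskip\noindent\emph{Step 2.} Now let $p,q$ be restrictions of $K$-invariant polynomials on $V$. For $A\in V_{\ge0}$ we have $e^{-\tau h}A\to\pi_0A$ as $\tau\to+\infty$, so $p(A)=p(\pi_0A)$, and likewise for $q$. Therefore $\mu_Z(\psi)=\nu\,p(Z)q(\bar Z)$.

Apply Lemma \ref{wick} to $E=V$, average $Y$ over $K$, and use \eqref{kappa} in each variable. The left side of \eqref{key} becomes
\[
\frac{\nu\kappa^2}{2^{\dim V}}\int_{V_0\times V_0}p(X)\,q(iY)\,\cJ(X)\cJ(Y)\,I_F(X,iY)\,g(X,Y)\,dX\,dY .
\]
Since $\dim V=\dim V_0+2N$, \eqref{kappa} gives
\[
\frac{\pi^N\vol(\cF)}{2^{\dim V_0}}=\langle\cJ\rangle\,\frac{\nu\kappa^2}{2^{\dim V}} .
\]
On the right of \eqref{key} we may average $Y$ over $\cN$, since $q$ is $\cN$-invariant. So if
\[
\Psi(X,Y)=\cJ(X)\cJ(Y)\,I_F(X,iY)-\frac{\langle\cJ\rangle}{|\cW|}\sum_{w\in\cW}\Phi(X,iwY),
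\]
the measure $\Psi g\,dX\,dY$ on $V_0\times V_0$ annihilates all $K\times K$-invariant polynomials on $V\times V$. By $(*)$, it annihilates all bounded $K\times K$-invariant Borel functions.

By Step 1, $\Psi$ is $\cN\times\cN$-invariant. By \eqref{conj}, its restriction to pairs of principal points extends to a continuous $K\times K$-invariant function on pairs of principal points of $V$. Testing against $\bar\Psi/(1+|\Psi|)$ shows that $\Psi=0$ almost everywhere, hence everywhere.

Finally, $\cJ$ is homogeneous of degree $2N$, so $\cJ(Y)=(-1)^N\cJ(iY)$. This proves \eqref{mainformula}, multiplied by $\cJ(X)\cJ(Y)$, on $V_0\times iV_0$. Both sides are entire, and the theorem follows. \qed

\subsection{Examples}\label{sec:ex}

Formula \eqref{mainformula} is unchanged when $D$ is multiplied by a nonzero constant. We use this freely.

\medskip\noindent$\bullet$ {\bf The adjoint representation.} Here $L=S$ is a maximal torus and $V_+=\mathfrak n_+$. For $Z=X+T$, the map \eqref{ell} is square and triangular with respect to the eigenvalues of $h$. Hence $D(X+T,Y+\bar T)\propto\prod_{\alpha>0}\alpha(X)\alpha(Y)$, and we recover \eqref{adjoint}.

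\medskip\noindent$\bullet$ {\bf Symmetric spaces.} For $V=\gp$, the sum $\mathfrak s\oplus\ga$ is a Cartan subalgebra of $\mathfrak g$. So the $S$-fixed part of a restricted root space has dimension at most $1$, while its complement has even dimension. It follows that $\mathfrak l\oplus V_0$ is, modulo $\mathfrak s$, a split Lie algebra whose roots are the restricted roots of \emph{odd} multiplicity. On $\ga$,
\[
\cJ(X)\propto\prod_{\alpha>0}\alpha(X)^{2\lfloor m_\alpha/2\rfloor}.
\]
When all multiplicities are even, \eqref{mainformula} evaluates every correlator by Wick's theorem. Besides the adjoint case, this covers quaternion self-dual matrices, even-dimensional spheres and the isotropy representation of $E_6/F_4$.

For $\mathfrak g=\mathfrak{su}(p,q)$, $\mathfrak{sp}(p,q)$ and $\mathfrak{so}^*(2n)$, the positive roots of odd multiplicity are mutually orthogonal. The integral over $L$ is then an integral over a product of circles, and every correlator is a finite sum of products of Bessel functions with rational coefficients. For $\mathfrak{su}(p,q)$ and $F=1$ such an evaluation is the Berezin--Karpelevich formula, see \cite{GW}.

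\medskip\noindent$\bullet$ {\bf Quaternion self-dual matrices.} Let $K$ be the compact symplectic group of $2n\times2n$ matrices. Let $V$ be the Hermitian matrices in
\[
V_\C=\Big\{\begin{pmatrix}a&b\\c&a^T\end{pmatrix}:\ b^T=-b,\ c^T=-c\Big\},\qquad (A,B)=\tfrac12\tr AB .
\]
Then $X=\diag(x,x)$ and $Y=\diag(y,y)$, with $x,y$ diagonal of size $n$. Take $h=\diag(h_1,\dots,h_n,-h_1,\dots,-h_n)$ with $h_j=1+\epsilon(n-j)$ and $\epsilon>0$. The elements of $V_+$ and $\gk_-$ are
\[
T=\begin{pmatrix}t&b\\0&t^T\end{pmatrix},\qquad \xi=\begin{pmatrix}p&0\\r&-p^T\end{pmatrix},
\]
with $t$ strictly upper triangular, $p$ strictly lower triangular and $r$ symmetric. With $a=x+t$, the map \eqref{ell} is, up to sign,
\[
(p,r)\mapsto\big(\text{strictly lower part of }[p,a]-br,\ \ ra-a^Tr\big).
\]
Its $p$-block has determinant $\pm\Delta(x)$, where $\Delta(x)=\prod_{j<k}(x_j-x_k)$. The eigenvalues of $|h|$ are proportional to $\epsilon$ on $p$ and tend to $2$ on $r$. Put $\delta(a)=a\otimes1-1\otimes a$, an operator that exchanges symmetric and antisymmetric tensors. As $\epsilon\to0$,
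\[
\epsilon^{n(n-1)/2}D(X+T,Y+T^\dagger)\longrightarrow\text{const}\cdot\Delta(x)\Delta(y)\,\det\nolimits_{\Lambda^2\C^n}\big[\delta(y+t^\dagger)\,\delta(x+t)\big].
\]
We may pass to this limit in \eqref{mainformula}. Then $\cJ=\Delta^4$, and Mehta's integral \cite{Me} gives $\langle\cJ\rangle=\prod_{k=1}^n(2k)!/2^n$. The group $\cW$ acts on $V_0$ through $\mathfrak S_n$. We obtain
\begin{multline}\label{Sp}
I_F(X,Y)=\frac{\prod_{k=1}^n(2k)!}{2^n\,n!}\sum_{w\in\mathfrak S_n}\frac{e^{-\sum_jx_jy_{w(j)}}}{\Delta(x)^3\Delta(y_w)^3}\\
\times\Big\langle\det\nolimits_{\Lambda^2\C^n}\big[\delta(y_w+t^\dagger)\,\delta(x+t)\big]\,F(X+T,Y_w+T^\dagger)\Big\rangle,
\end{multline}
where the $t_{jk}$ and $b_{jk}$, $j<k$, are independent complex Gaussian variables of variance $1$.

As a check, take $n=2$ and $F=1$. The determinant is $u+2|t_{12}|^2$ with $u=(x_1-x_2)(y_1-y_2)$. Hence $I_1=6\sum_we^{-(X,Y_w)}(u_w+2)/u_w^3$, in agreement with the known result \cite{BH,BE}.

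\section{The rank condition}\label{sec:sharp}

We prove Theorem \ref{sharp}. If the ranks agree, $S$ is a maximal torus of $K$. So $L=S$, which acts trivially on $V_0$.

For the converse, let $d=\dim KY$. For almost every $X$, the height function $(X,\cdot)$ on $KY$ is a Morse function with distinct critical values $\tau_p$. The first property is Sard's theorem. The second holds because, as a function of $X$, the critical value at $p$ has gradient $p$, so that two critical values coincide only along hypersurfaces. Let $\iota_p$ be the Morse indices. Stationary phase gives, as $s\to\pm\infty$,
\begin{equation}\label{sp}
\int_Kdk\,e^{is(X,kY)}=|s|^{-d/2}\Big(\sum_pa_p\,e^{\pm i\pi(d-2\iota_p)/4}\,e^{is\tau_p}+o(1)\Big),\qquad a_p>0 .
\end{equation}

Suppose that the left side equals $\sum_aR_a(s)e^{ic_as}$, with distinct $c_a$ and nonzero rational $R_a$. A nontrivial trigonometric sum with distinct real frequencies does not tend to $0$ at $+\infty$ or at $-\infty$. Applied to the terms of largest size, this shows first that the $c_a$ are real, since the left side of \eqref{sp} is bounded. It then shows that each $\tau_p$ is one of the $c_a$, and that the corresponding coefficient satisfies
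\[
\lim_{s\to\pm\infty}|s|^{d/2}R_a(s)=a_p\,e^{\pm i\pi(d-2\iota_p)/4}.
\]
Since $R_a$ is rational, $d$ is even and the ratio of the two limits is $(-1)^{d/2}$. On the right this ratio is $(-1)^{d/2+\iota_p}$. So every index is even, and the Euler characteristic of $KY$ is positive. By the Hopf--Samelson theorem the stabilizer of $Y$ has maximal rank, contrary to the hypothesis. \qed

\section{Correlation functions over symmetric spaces}\label{sec:symm}

We use the notation of section \ref{sec:facts}, with arbitrary multiplicities. Fix regular $X,Y\in\ga$, and put $\cO=K_\C Y$ and $f(B)=(X,B)$. The critical points of $f$ on $\cO$ satisfy $[X,B]=0$, so they are the $|W|$ points $wY$. They are nondegenerate, the eigenvalues of the Hessian being positive multiples of $-\alpha(X)\alpha(wY)$. Let $\sigma_w$ be the signature of the Hessian on the real orbit $KY$.

Let $p_1,\dots,p_r$ generate $\C[\gp]^K$. Let $\omega$ be the multiple of $dB/(dp_1\wedge\dots\wedge dp_r)$ that induces the invariant probability measure on $KY$. It is an invariant algebraic volume form on $\cO$.

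\begin{definition}
A \emph{Gaussian chart} at $wY$ is a smooth map $\gamma:\R^d\to\cO$ such that $\gamma$ and $d\gamma$ have polynomial growth, $\gamma(0)=wY$, and
\[
f(\gamma(t))=(X,wY)+i|t|^2 .
\]
Its \emph{density} is the function $\eta$ with $\gamma^*\omega=\pm\eta\,dt$, the sign being fixed by $e^{-i\pi\sigma_w/4}\eta(0)>0$.
\end{definition}

The sign can be so chosen. Indeed, take Morse coordinates on $KY$ in which $f=(X,wY)+\sum_a\epsilon_a\tau_a^2$ with $\epsilon_a=\pm1$. The matrix $C=d\gamma(0)$ satisfies $C^T\epsilon\,C=i\cdot{\rm Id}$, so $\det C=\pm e^{i\pi\sigma_w/4}$. This also shows that $(\pi/s)^{d/2}\eta(0)$ is the coefficient with which $wY$ contributes to the stationary phase formula on $KY$.

Gaussian charts exist at every $wY$, as we show in appendix \ref{app:charts}. The first assertion of Theorem \ref{symm} is therefore the case $s=1$, $P=F(X,\cdot)$ of the following.

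\begin{proposition}\label{thimble}
Let $\gamma_w$, $w\in W$, be any Gaussian charts, with densities $\eta_w$. For every polynomial $P$ on $\gp_\C$ and every $s>0$,
\[
\int_Kdk\,P(kY)\,e^{is(X,kY)}=\sum_{w\in W}e^{is(X,wY)}\int_{\R^d}dt\;e^{-s|t|^2}\,\eta_w(t)\,P(\gamma_w(t)).
\]
\end{proposition}

\begin{proof}
Denote the left side by $\Lambda_s^K(P)$ and the terms on the right by $\Lambda_s^w(P)$. Each is an integral of $Pe^{isf}\omega$. Let $e_b$ be a homogeneous basis of $\C[\ga]$ over $\C[\ga]^W$, extended to $\gp$ by orthogonal projection. In appendix \ref{app:loop} we show that there are polynomials $c_b(P,s)$ in $1/s$, the same for all these functionals, such that
\begin{equation}\label{reduction}
\Lambda_s(P)=\sum_bc_b(P,s)\,\Lambda_s(e_b).
\end{equation}
Since $\frac d{ds}\Lambda_s(e_b)=i\Lambda_s(fe_b)$, the vectors $u^K=(\Lambda^K_s(e_b))_b$ and $u^w=(\Lambda_s^w(e_b))_b$ all solve one linear system of $|W|$ first order differential equations on $s>0$. As $s\to+\infty$,
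\[
u^w_b=(\pi/s)^{d/2}e^{is(X,wY)}\big(\eta_w(0)\,e_b(wY)+o(1)\big).
\]
The matrix $(e_b(wY))$ is invertible, because the $e_b$ span the functions on the finite set $WY$. So the $u^w$ form a basis of solutions, and no nontrivial linear combination of them is $o(s^{-d/2})$.

Stationary phase on $KY$ gives $u^K-\sum_wu^w=o(s^{-d/2})$. This difference is a solution, hence it is zero. The proposition now follows from \eqref{reduction}.
\end{proof}

\section{Real symmetric matrices: the final expression}\label{sec:On}

Let $X=\diag(x_j)$ and $Y=\diag(y_j)$ be real $n\times n$ matrices, each with distinct entries, and let $(A,B)=\tr AB$. The orbits of O$(n)$ and SO$(n)$ coincide. We build a Gaussian chart at $Y$ from the Gelfand--Tsetlin variables, which are the eigenvalues of the leading principal blocks. They were used for U$(n)$ correlators in \cite{Sha}, and for the present group in \cite{GK,BE}. We move them along vertical half-lines in the complex plane.

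For a real strictly upper triangular matrix $t=(t_{jk})$ put
\begin{equation}\label{GT}
\theta_{jk}=t_{jk}\sqrt{\frac i{x_j-x_k}}\quad(j<k),\qquad \lambda_j^{(k)}=y_j+\sum_{l>k}\theta_{jl}^2\quad(j\le k).
\end{equation}
The essential point is that ${\rm Re}\,\lambda_j^{(k)}=y_j$. Two variables with different lower indices therefore stay a bounded distance apart.

Fix $k\ge2$ and abbreviate $\lambda=\lambda^{(k)}$ and $\lambda'=\lambda^{(k-1)}$, so that $\lambda'_j-\lambda_j=\theta_{jk}^2$. For $j<k$ define
\begin{equation}\label{beta}
\beta_{jk}=\frac{\lambda_k-\lambda'_j}{y_k-y_j}\prod_{l<k,\;l\ne j}\frac{\lambda_j'-\lambda_l}{\lambda'_j-\lambda'_l},\qquad b_j=\theta_{jk}\sqrt{y_k-y_j}\;\beta_{jk}^{1/2},
\end{equation}
\[
c_j=\frac{\theta_{jk}}{\sqrt{y_k-y_j}}\Big(\frac{y_k-y_j}{\lambda_k-\lambda_j}\prod_{l<k,\;l\ne j}\frac{\lambda_j-\lambda'_l}{\lambda_j-\lambda_l}\Big)^{1/2},\qquad
c_k=\Big(\prod_{l<k}\frac{\lambda_k-\lambda'_l}{\lambda_k-\lambda_l}\Big)^{1/2}.
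\]
The symbol $\sqrt{\ \ }$ denotes the principal branch. Each quantity raised to the power $1/2$ is a nowhere vanishing function of $t$, equal to $1$ at $t=0$, and we take its continuous square root equal to $1$ there. Let $R_k$ be the $k\times k$ matrix
\[
(R_k)_{jm}=\frac{b_jc_m}{\lambda_m-\lambda'_j}\quad(j<k),\qquad (R_k)_{km}=c_m .
\]
For $m=j$ the factor $\theta_{jk}^2$ cancels, so $R_k$ is smooth in $t$. Complete it to size $n$ by an identity block, and set
\begin{equation}\label{chart}
B_Y(t)=R_2R_3\cdots R_n\;Y\;R_n^T\cdots R_3^TR_2^T,\qquad \beta_Y(t)^{1/2}=\prod_{j<k}\beta_{jk}^{1/2}.
\end{equation}

\begin{theorem}\label{On}
For every invariant polynomial $F$, with $Y_w=\diag(y_{w(j)})$,
\begin{multline*}
\int_{{\rm O}(n)}dO\,F(X,OYO^T)\,e^{i\tr XOYO^T}
=C_n\sum_{w\in\mathfrak S_n}\frac{e^{i\tr XY_w}}{\prod_{j<k}\sqrt{i(x_j-x_k)(y_{w(j)}-y_{w(k)})}}\\
\times\int_{\R^{n(n-1)/2}}dt\;e^{-\tr tt^T}\;\frac{F(X,B_{Y_w}(t))}{\beta_{Y_w}(t)^{1/2}},
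\end{multline*}
where $C_n=\prod_{k=1}^n\Gamma(k/2)/\pi^{k/2}$. All the integrals converge absolutely.
\end{theorem}

\begin{proof}
The $y_j$ have not been ordered. By Proposition \ref{thimble}, it is thus enough to show that $B_Y$ is a Gaussian chart at $Y$ with the stated density.

The definitions give
\[
b_j^2=-\frac{\prod_m(\lambda_j'-\lambda_m)}{\prod_{l\ne j}(\lambda'_j-\lambda'_l)},\qquad
c_m^2=\frac{\prod_j(\lambda_m-\lambda'_j)}{\prod_{l\neq m}(\lambda_m-\lambda_l)} .
\]
With $a_k=\sum_m\lambda_m-\sum_j\lambda'_j$, the first identity is the partial fraction expansion
\begin{equation}\label{pf}
\frac{\prod_m(z-\lambda_m)}{\prod_j(z-\lambda'_j)}=z-a_k-\sum_{j<k}\frac{b_j^2}{z-\lambda'_j}.
\end{equation}
Suppose that no $t_{jk}$ vanishes. Evaluating \eqref{pf} at $z=\lambda_m$ shows that the $m$-th column of $R_k$ is an eigenvector, with eigenvalue $\lambda_m$, of
\[
\begin{pmatrix}\diag\lambda'&b\\ b^T&a_k\end{pmatrix}.
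\]
Differentiating \eqref{pf} at the same point shows that the squares of its entries sum to $1$. The $\lambda_m$ are distinct. So $R_k$ is complex orthogonal, and this bordered matrix equals $R_k(\diag\lambda)R_k^T$. By continuity the same holds for all $t$.

It follows that $B_Y(t)\in\cO$. By descending induction on $k$, the leading $k\times k$ block of $B_Y(t)$ is $R_2\cdots R_k(\diag\lambda^{(k)})R_k^T\cdots R_2^T$. Its last diagonal entry is
\[
a_k=y_k+\sum_{l>k}\theta_{kl}^2-\sum_{j<k}\theta_{jk}^2 ,
\]
a formula which also holds for $k=1$. Therefore
\[
\tr XB_Y(t)=\tr XY+\sum_{j<k}(x_j-x_k)\,\theta_{jk}^2=\tr XY+i\tr tt^T .
\]
At $t=0$ each $R_k$ is a diagonal matrix of signs, so $B_Y(0)=Y$. After the cancellation of $\theta_{jk}^2$, every factor occurring in a denominator or under a square root is bounded away from zero and is $O(1+|t|^2)$. So $B_Y$ and its derivative have polynomial growth, and $B_Y$ is a Gaussian chart.

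Appendix \ref{app:jac} shows that its density is $\eta(t)=\eta(0)\,\beta_Y(t)^{-1/2}$. To find $\eta(0)$, write $O=e^A$ with $A$ antisymmetric. Then
\[
\tr XOYO^T=\tr XY-\sum_{j<k}(x_j-x_k)(y_j-y_k)A_{jk}^2+O(A^3).
\]
For the invariant measure equal to $\prod_{j<k}dA_{jk}$ at the origin, the volume of ${\rm O}(n)$ is $\prod_{k=1}^n2\pi^{k/2}/\Gamma(k/2)$. The orbit ${\rm O}(n)/\{\pm1\}^n$ thus has volume $1/C_n$, and stationary phase gives
\[
\eta(0)=\frac{C_n}{\prod_{j<k}\sqrt{i(x_j-x_k)(y_j-y_k)}}.\qedhere
\]
\end{proof}

For $n=2$ and $F=1$, put $u=(x_1-x_2)(y_1-y_2)$. The term $w=1$ is
\[
\frac{e^{i\tr XY}}{\pi\sqrt{iu}}\int_\R\frac{e^{-t^2}\,dt}{(1+it^2/u)^{1/2}},
\]
and the theorem reduces to the splitting of the Bessel function $J_0(u/2)$ into two Hankel functions.

\section{Concluding remarks}\label{sec:concl}

{\bf Comparison with the Duistermaat--Heckman form.} In the adjoint case the determinant $D$ is independent of $T$, and this is why stationary phase is exact for $F=1$. For the other representations with ${\rm rank}\,M={\rm rank}\,K$, the $T$-dependence of $D$ produces a finite series of corrections. For self-dual matrices these are the polynomials studied in \cite{BH,BE,XCR}, which \eqref{Sp} expresses as the Gaussian average of a single determinant.

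\medskip\noindent
{\bf What is not proved here.} For symmetric spaces, our formulae are explicit when the positive roots of odd multiplicity are absent or mutually orthogonal (section \ref{sec:ex}), and for real symmetric matrices (Theorem \ref{On}). For the remaining ones, such as real rectangular matrices, the charts in \eqref{symmformula} are obtained by solving an ordinary differential equation, and we have no closed form for them. For a general representation with ${\rm rank}\,M<{\rm rank}\,K$ we do not evaluate the residual integral over $L$. Nor have we looked for an analogue, for \eqref{Sp}, of the products of commuting matrices found in \cite{EP,PEDZ}.

\appendix

\section{Loop equations}\label{app:loop}

We prove \eqref{reduction}. A reduction of all correlators to $|W|$ basic ones is also implied by the radial parts map into a spherical Cherednik algebra \cite{BLNS}. The direct argument below applies to all our contours at once.

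For $\xi\in\gk$, let $\partial_\xi$ be the derivative along the vector field $B\mapsto[\xi,B]$. It does not increase the degree of a polynomial. Since $\omega$ is invariant,
\[
(\partial_\xi P+isP\,\partial_\xi f)\,e^{isf}\omega=d\big(Pe^{isf}\,\iota_\xi\omega\big).
\]
We apply Stokes' theorem on $KY$, or on $\R^d$, where the pulled back forms have Gaussian decay. For each of the functionals $\Lambda_s$ this gives
\[
\Lambda_s(P\,\partial_\xi f)=\frac is\,\Lambda_s(\partial_\xi P).
\]
The linear forms $\partial_\xi f(B)=([X,\xi],B)$ generate the ideal of $\ga_\C$ in $\C[\gp]$.

Let $P$ have degree at most $m$. Write $P|_\ga=\sum_bq_be_b$, where the $q_b$ are $K$-invariant and $\deg q_be_b\le m$. The difference $P-\sum_bq_be_b$ vanishes on $\ga$. It therefore equals $\sum_cP_c\,\partial_{\xi_c}f$ with $\deg P_c<m$. As $q_b$ is constant on $\cO$,
\[
\Lambda_s(P)=\sum_bq_b(Y)\,\Lambda_s(e_b)+\frac is\,\Lambda_s\Big(\sum_c\partial_{\xi_c}P_c\Big),
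\]
and \eqref{reduction} follows by induction on $m$.

\section{Construction of Gaussian charts}\label{app:charts}

We use a complex form of Brockett's double bracket flow \cite{Bro}. For $B\in\gp_\C\setminus\ga_\C$ put
\[
\zeta=[B,X]\in\gk_\C,\qquad \|\zeta\|^2=-(\zeta,\bar\zeta)>0,\qquad \Xi(B)=-i\,\frac{[\bar\zeta,B]}{\|\zeta\|^2}.
\]
The vector field $\Xi$ is tangent to $\cO$ and homogeneous of degree $0$. It satisfies $df(\Xi)=i$, because $(X,[\bar\zeta,B])=(\bar\zeta,\zeta)$.

For $\epsilon>0$, we claim that $\|\zeta\|\ge c\,(1+|B|)$ on the closed set $\{B\in\cO:{\rm Im}f(B)\ge\epsilon\}$, for some $c>0$. On bounded parts this holds by compactness, since $f$ is real on $\cO\cap\ga_\C=WY$. At infinity, any limit of $B/|B|$ is a unit vector at which all homogeneous invariants of positive degree vanish. Such a vector is not in $\ga_\C$, which proves the claim.

On this set $\Xi$ is therefore bounded, and its derivative is $O\big((1+|B|)^{-1}\big)$. Its flow $\varphi_\tau$ exists for all $\tau\ge0$ and satisfies $f(\varphi_\tau B)=f(B)+i\tau$. Hence
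\[
\tau/|X|\le|\varphi_\tau B|\le|B|+C\tau .
\]
By Gronwall's lemma, $d\varphi_\tau$ grows at most polynomially in $\tau$.

The holomorphic Morse lemma provides a map $\gamma^0$ from a ball in $\R^d$ to $\cO$, with $\gamma^0(0)=wY$ and $f(\gamma^0(t))=(X,wY)+i|t|^2$. Choose a smooth map $\chi$ from $\R^d$ into this ball with the following properties: it is the identity near $0$, it satisfies $0<|\chi(t)|\le|t|$ for $t\ne0$, and it is a constant multiple of $t/|t|$ for large $t$. Then
\[
\gamma(t)=\varphi_{|t|^2-|\chi(t)|^2}\big(\gamma^0(\chi(t))\big)
\]
equals $\gamma^0$ near $0$ and is a Gaussian chart at $wY$.

\section{Calculation of the Jacobian}\label{app:jac}

In the construction of section \ref{sec:On}, regard $y$ and $\theta$ as independent local complex variables, near a point where no $\theta_{jk}$ vanishes. Let $B^{(k)}$ be the leading $k\times k$ block of $B$. Its last column consists of $R_2\cdots R_{k-1}b$ and $a_k$. The matrix $R_2\cdots R_{k-1}$ is orthogonal and is locally a function of $B^{(k-1)}$. Hence
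\[
dB^{(k)}=\pm\,dB^{(k-1)}\wedge db_1\cdots db_{k-1}\,da_k .
\]

Multiply \eqref{pf} by $\prod_j(z-\lambda_j')$ and keep $\lambda'$ fixed. The coefficients of the resulting monic polynomial are affine functions of $(b_j^2,a_k)$, with determinant $\pm\Delta(\lambda')$. As functions of $\lambda$ they have Jacobian $\pm\Delta(\lambda)$. So, modulo $d\lambda'$,
\[
db_1\cdots db_{k-1}\,da_k=\pm\frac{\Delta(\lambda)}{\Delta(\lambda')}\;\frac{d\lambda_1\cdots d\lambda_k}{\prod_j2b_j}.
\]
In the product over $k$ the Vandermonde determinants telescope. Using \eqref{GT} and \eqref{beta}, we obtain
\[
dB=\pm\,\Delta(y)\,dy\wedge\prod_{j<k}\frac{d\theta_{jk}}{\sqrt{y_k-y_j}\;\beta_{jk}^{1/2}} .
\]
Finally, $d\tr B\wedge\dots\wedge d\tr B^n$ is a constant multiple of $\Delta(y)\,dy$. At fixed $y$, the form $B_Y^*\omega$ is thus a constant multiple of $\beta_Y(t)^{-1/2}dt$. By continuity this holds for all $t$.

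\end{document}
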